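\documentclass[12pt]{article}
\usepackage[body={15.5cm,21cm}]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cK}{{\cal K}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Exact viscosities of the NS5/F1 fluid\\[2pt] in type II and heterotic string theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}\hrule\vspace{.3cm}
{\small\noindent\textbf{Abstract}\\[.3cm]
We determine the first-order hydrodynamics of NS5-branes carrying a density of fundamental strings, at tree level in the string coupling and exactly in $\alpha'$. The result holds at every temperature, from the $AdS_3$ regime up to the Hagedorn temperature $T_H$. The fluid has two velocities, one for each worldsheet chirality, and one constitutive relation contains all its viscosities and resistivities. In type II theory none of the seven transport coefficients is corrected. The shear viscosities across and along the strings are $s/4\pi$ and $(T/T_H)^2s/4\pi$, which completes a low-temperature result of Polchinski and Silverstein. In heterotic theory the corrections are nonzero, and we sum them. At level $k$ the transverse shear viscosity obeys $4\pi\eta/s=k/(k+1-2\pi^2\alpha'T^2)$. This is below the Kovtun--Son--Starinets value for all $k$ and $T$, and equals $\sqrt{k/(k+2)}$ in the isotropic state. We also give the dispersion relations of all ten hydrodynamic modes in closed form, and show that these modes are stable in every frame.}
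\vspace{.4cm}\hrule\vspace{.6cm}

\section{Introduction}

Isotropic fluids with a two-derivative gravity dual have $\eta/s=1/4\pi$ \cite{KSS}. How this number depends on the string length is usually known only to leading order. The first correction is negative in some gauge theories \cite{KP,BMS}, while it is positive in planar ${\cal N}=4$ Yang--Mills theory and in its mass deformations \cite{Buchel}. Gauss--Bonnet gravity can be treated at finite coupling \cite{Brigante}, but it is then not a controlled limit of string theory. To reach string-scale curvature one needs a black brane with a solvable worldsheet theory.

NS5-branes provide one. Parnachev and Starinets \cite{ParSta} showed that neutral type II fivebranes have $\eta/s=1/4\pi$ and $\zeta/s=1/10\pi$ to all orders in $\alpha'$. Polchinski and Silverstein \cite{PS} added a large density of fundamental strings, which keeps the string coupling small for any number $N_5$ of fivebranes. Working in the low-temperature $AdS_3$ limit, they found
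\beq\label{PSresult}
\eta_\perp/s=1/4\pi\,,\qquad \eta_\parallel/s=\pi\alpha'N_5T^2
\eeq
for flow across and along the strings. A mixed component below $1/4\pi$ had appeared earlier in an anisotropic supergravity plasma \cite{RS}. The gapless poles of charged type II cosets were later located in \cite{GP,CG}, after Kaluza--Klein reduction on the charged circle. Ref.~\cite{GP} also treated a charged heterotic brane in two-derivative gravity, with the result $\eta/s=1/4\pi$.

This leaves two questions. A charge-conjugation invariant fluid of conserved strings has seven transport coefficients \cite{GHI,HK,AGJP}, and (\ref{PSresult}) gives two of them in one limit. What are the rest, and what happens at higher temperature? And in all the exact results above, the $\alpha'$ corrections to $\eta/s$ vanish. Can they be summed in a case where they do not? We answer both questions here.

\subsection{There and back again}

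Our method is to reflect a massless string off the black brane and read the currents from the returning wave. Let $k\ge2$ be the level of the worldsheet theory, and set
\beq\label{lengths}
\ell^2=k\alpha',\qquad \ell_{L,R}^2=k_{L,R}\,\alpha',\qquad
(k_L,k_R)=\begin{cases}(k,k)&\text{type II,}\\ (k+2,k)&\text{heterotic.}\end{cases}
\eeq
In type II theory $k=N_5$. In heterotic theory $k$ is the fivebrane number up to a shift that depends on how charge is defined. We combine the stress tensor and the string current into $\cT^{\mu\nu}=T^{\mu\nu}-J^{\mu\nu}$. The current includes the tension, so $\rho$ strings per unit volume of $R^4$, lying along $y$, have $J^{0y}=\rho/2\pi\alpha'$. There are four results.

(1) In terms of a scalar $E$ and two unit timelike vectors $u_L,u_R$,
\beq\label{main}
\cT^{\mu\nu}=E\Big[u_L^\mu u_R^\nu-P_L^{\mu\alpha}P_R^{\nu\beta}\big(D_L\,\partial_\alpha u_{R\beta}+D_R\,\partial_\beta u_{L\alpha}\big)\Big]+O(\partial^2)\,,
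\eeq
where $P_{L,R}$ project orthogonally to $u_{L,R}$ and $D_{L,R}=\ell^2/2\ell_{L,R}$.

(2) In type II theory, for all $T\le T_H=1/2\pi\ell$, the shear viscosities, resistivities and bulk viscosities are
\beq\label{typeII}
\begin{gathered}
\eta_\perp=r_\parallel=\frac{s}{4\pi}\,,\qquad \eta_\parallel=r_\perp=\frac{s}{4\pi}\frac{T^2}{T_H^2}\,,\\
\zeta_\perp=\frac{s}{8\pi}\,,\qquad \zeta_\times=0\,,\qquad \zeta_\parallel=\frac{s}{2\pi}\frac{T^4}{T_H^4}\,.
\end{gathered}
\eeq
Thus the $T^2$ law in (\ref{PSresult}) holds without correction up to $T_H$.

(3) In heterotic theory,
\beq\label{het}
\frac{\eta_\perp}{s}=\frac1{4\pi}\,\frac{k}{k+1-2\pi^2\alpha'T^2}\,.
\eeq
The other heterotic coefficients are in section \ref{sec:visc}. To our knowledge this is the first $\eta/s$ in string theory that depends on $\alpha'$ and is known to all orders.

(4) For any direction of the momentum, the ten hydrodynamic modes lie on two explicit quadrics, and none of them grows in any Lorentz frame.

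The derivation is at string tree level, which is appropriate at large energy density. It uses the known $SL(2,R)$ reflection amplitude and the usual identification of sources and currents with the two falloffs of a bulk field. As in \cite{ParSta,PS}, we take the long-wavelength dynamics to be described by a gradient expansion for the conserved currents. The ideal term in (\ref{main}) has the form of the string dust of Schubring and Vanchurin \cite{SV}. The location of the type II poles was understood in \cite{ParSta,GP,CG}. The main new steps are to compute the residues at those poles, which fix the whole constitutive relation, and to extend the calculation to a bosonic worldsheet chirality.

\section{The black brane and its currents}

\subsection{Worldsheet theory}

We use the null-gauged description (see \cite{MM,GIK}) of the charged black string \cite{HH,GRS},
\beq
\frac{SL(2,R)\times R^{1,5}}{U(1)_L\times U(1)_R}\times SU(2)\,.
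\eeq
The bosonic $SL(2,R)$ and $SU(2)$ levels are $k+2$ and $k-2$. On a supersymmetric side, the fermions shift both total levels to $k$. On the bosonic side of the heterotic string there is no shift, and the gauge lattice is a spectator that brings the central charge to 26. (For heterotic cosets see \cite{Johnson}.) So $k_{L,R}$ in (\ref{lengths}) are the levels of the total $SL(2,R)$ currents.

Let $\cK$ be a left-moving hyperbolic $SL(2,R)$ current and ${\cal P}^\mu$ the left-moving momentum current of $R^{1,5}$, with
\beq
\cK(z)\cK(0)\sim \frac{k_L}{2z^2}\,,\qquad {\cal P}^\mu(z){\cal P}^\nu(0)\sim\frac{2\eta^{\mu\nu}}{\alpha'z^2}\,.
\eeq
We gauge $\cK+\frac12\ell_L\,u_L\cdot{\cal P}$, which is null precisely because $\ell_L^2=k_L\alpha'$. We do the same on the right with an independent unit vector $u_R$. The left-movers then consist of the two-dimensional black hole coset, with time $t=-u_L\cdot X$, and five free bosons orthogonal to $u_L$. The right-movers are described in the same way using $u_R$. Far from the horizon the target space is $R^{1,5}\times R_\phi\times S^3$, with dilaton $-\phi/\ell$.

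For example, the type II model with $u_{L,R}=(\cosh\alpha,\pm\sinh\alpha)$ in the $(t,y)$ plane has the metric
\beq\label{metric}
ds^2=\frac{-f\,dt^2+dy^2}{H}+d\vec x^{\,2}+\ell^2\Big(\frac{dr^2}{fr^2}+d\Omega_3^2\Big),
\eeq
with $f=1-r_0^2/r^2$ and $H=1+r_0^2\sinh^2\alpha/r^2$. At $\alpha=0$ this is the background of \cite{ParSta}. At large $\alpha$ its interior is the BTZ$\times S^3\times R^4$ background of \cite{PS}. We will not need the metric in what follows.

\subsection{Operators}

For momentum $p^\mu$ define $\omega_{L,R}=-u_{L,R}\cdot p$ and $K_{L,R}=P_{L,R}\,p$. Massless states are oscillator excitations of an $SL(2,R)$ primary $\Phi_{j,m,\bar m}$, where $m=-i\cK_0$ and $\bar m=-i\bar\cK_0$. The gauge constraints and the mass-shell condition read
\beq\label{shell}
m=-\tfrac i2\ell_L\omega_L\,,\qquad \bar m=-\tfrac i2\ell_R\omega_R\,,\qquad j(j-1)=\tfrac14\ell^2p^2\,.
\eeq
The physical sheet is ${\rm Re}\,j>\frac12$. Write $V_j=e^{ip\cdot X+2(j-1)\phi/\ell}$. The ingoing primary behaves at large $\phi$ as
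\beq\label{refl}
\Phi_{j,m,\bar m}\to V_j+N(j)\,R_mR_{\bar m}\,V_{1-j}\,,\qquad R_m=\frac{\Gamma(j+m)}{\Gamma(1-j+m)}\,,
\eeq
\beq
N(j)=c_0^{\,2j-1}\,\frac{\Gamma(1-2j)\,\Gamma\big(1-\frac{2j-1}k\big)}{\Gamma(2j-1)\,\Gamma\big(1+\frac{2j-1}k\big)}\,.
\eeq
Here $c_0$ is a constant that can be absorbed into $\phi$, and each term in (\ref{refl}) heads a series in $e^{-2\phi/\ell}$. This is the exact two-point function \cite{Teschner,MO}, in the retarded continuation used in \cite{ParSta,GP,CG}. It belongs to the bosonic $SL(2,R)$ model, so it is common to the type II and heterotic theories.

The poles of $N(j)$ depend only on $p^2$. They come from the asymptotic region and do not represent source-free solutions \cite{AGK}. The pole at $2j-1=k$ is the ``$2k_F$'' singularity of \cite{PS}. The only one that reaches small momentum is at $j=1$, that is $p^2=0$. We will work at small nonzero $p^2$, where $N(j)$ is finite and nonzero.

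\subsection{Sources and currents}\label{sec:dict}

We consider massless states that are neutral under $SU(2)\times SU(2)$ and under the heterotic gauge group. At large $\phi$, each chirality of such a state carries a polarization $(\ve_\mu,\ve_\phi)$. It multiplies $(\partial X^\mu,\partial\phi)$ on a bosonic side and $(\psi^\mu,\psi^\phi)$ on a supersymmetric side. For an exponential $e^{ip\cdot X+p_\phi\phi}$, the physical state condition and the null state are in both cases
\beq\label{phys}
ip\cdot\ve+(p_\phi+2/\ell)\,\ve_\phi=0\,,\qquad (\ve_\mu,\ve_\phi)_{\rm null}=(ip_\mu,\,p_\phi)\,.
\eeq

On the non-normalizable branch $p_\phi=2(j-1)/\ell$, so
\beq\label{source}
\ve_\phi=-\frac{i\ell}{2j}\,p\cdot\ve\,.
\eeq
A source is therefore an arbitrary vector $\ve_\mu$ modulo $p_\mu$. The product of left and right sources is a background metric plus two-form, modulo their gauge transformations.

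On the normalizable branch $p_\phi=-2j/\ell$. We use the null state to remove $\ve'_\phi$ from a polarization $\ve'$, leaving
\beq\label{current}
\cJ_\mu=\ve'_\mu+\frac{i\ell}{2j}\,p_\mu\,\ve'_\phi\,,\qquad p\cdot\cJ=0\,.
\eeq
Conservation follows from (\ref{shell}) and (\ref{phys}). The inner product with a source of opposite momentum is $\ve\cdot\cJ$, so $\cJ$ is conjugate to $\ve$. The holographic dictionary is thus
\beq\label{dict}
\delta\cT^{\mu\nu}\propto\cJ_L^\mu\,\cJ_R^\nu\,,\qquad \partial_\mu\cT^{\mu\nu}=\partial_\nu\cT^{\mu\nu}=0\,.
\eeq
We will not need the overall factor. The asymptotic region is Lorentz invariant, so any improvement term in (\ref{dict}) contains an even number of derivatives and cannot affect first-order transport. The densities $\cT^{\mu0}$ and $\cT^{0\nu}$ are those of left- and right-moving momentum, that is, of momentum plus or minus string winding.

\subsection{Thermodynamics}

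The bosons $P_LX$ on the left and $P_RX$ on the right are free, so they do not appear in the normalizable tail of the background. By (\ref{dict}), in equilibrium
\beq\label{ideal}
\cT^{\mu\nu}=E\,u_L^\mu u_R^\nu\,,
\eeq
where $E$ is set by the value of the dilaton at the horizon.

The boost about the horizon is generated by $\cK_0+\bar\cK_0$. Its imaginary period is $2\pi$, a property of the group that is independent of $k$. By the gauge constraints, a string with left- and right-moving momenta $p_{L,R}$ then has Boltzmann weight
\beq\label{weight}
e^{-2\pi(\cK_0+\bar\cK_0)}=e^{\pi\ell_Lu_L\cdot p_L+\pi\ell_Ru_R\cdot p_R}\,.
\eeq
The potentials conjugate to momentum and to winding are therefore
\beq\label{beta}
\beta^\mu=\frac{u^\mu}{T}=\pi(\ell_Lu_L^\mu+\ell_Ru_R^\mu)\,,\qquad \lambda^\mu=\pi(\ell_Lu_L^\mu-\ell_Ru_R^\mu)\,.
\eeq
Since $u_L\cdot du_L=u_R\cdot du_R=0$, the first law becomes
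\beq
dS^0=-\pi\ell_Lu_{L\mu}\,d\cT^{\mu0}-\pi\ell_Ru_{R\nu}\,d\cT^{0\nu}=\pi\,d\big(\ell_LEu_R^0+\ell_REu_L^0\big).
\eeq
All tree-level densities scale with $E$, so there is no integration constant, and the entropy current is
\beq\label{entropy}
S^\mu=\pi E\,(\ell_Lu_R^\mu+\ell_Ru_L^\mu)\,.
\eeq
This is the covariant form of the known entropy of the charged two-dimensional black hole \cite{GK,GG}; see also \cite{CMW}.

Now go to the rest frame of $u^\mu$, in which $\vec u_L$ and $\vec u_R$ point in opposite directions along $y$. With $\gamma=-u_L\cdot u_R\ge1$, Eq.~(\ref{beta}) gives
\beq\label{temp}
\frac1{\pi^2T^2}=\ell_L^2+\ell_R^2+2\ell_L\ell_R\gamma\,,\qquad T\le T_H=\frac1{\pi(\ell_L+\ell_R)}\,.
\eeq
The string density is $\rho=\pi\alpha'E\sqrt{\gamma^2-1}$, so the state at $T_H$ is neutral and isotropic. Define
\beq
x=\pi^2T^2(\ell_L^2-\ell_R^2)\,,
\eeq
which is zero in type II theory and $2\pi^2\alpha'T^2$ in heterotic theory. Eliminating $\gamma$ from $s=-u\cdot S$ and from $u^0_{L,R}=-u\cdot u_{L,R}$ gives
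\beq\label{s}
s=\frac{E}{2T\ell_L\ell_R}\Big[\ell_L^2+\ell_R^2-x\,(\ell_L^2-\ell_R^2)\Big],
\eeq
\beq\label{Z}
Z_L\equiv\frac1{(u_L^0)^2}=\Big(\frac{2\pi T\ell_L}{1+x}\Big)^2,\qquad
Z_R\equiv\frac1{(u_R^0)^2}=\Big(\frac{2\pi T\ell_R}{1-x}\Big)^2.
\eeq
States that also carry momentum are boosts of these.

\section{Hydrodynamic modes and transport}

\subsection{Gapless poles and their residues}

On massless states, the factor $R_mR_{\bar m}$ in (\ref{refl}) is replaced by a matrix $M_L\otimes M_R$ acting on the polarizations. We describe $M_L$; the other factor is the same with $L\to R$ and $m\to\bar m$. On the five free directions $M_L=R_m$. On the remaining components $(\ve_t,\ve_\phi)$, where $\ve_t=u_L\cdot\ve$, we show in Appendix \ref{app:refl} that
\beq\label{M}
M_L\,c_\pm(j)=R_{m\mp1}\,c_\pm(1-j)\,,
\eeq
\beq\label{c}
c_\pm(j)=\begin{cases}(1,\ \pm1)&\text{supersymmetric side,}\\[2pt] \big(k+2-2j\pm2m,\ \pm\sqrt{k(k+2)}\,\big)&\text{bosonic side.}\end{cases}
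\eeq

Small momentum means $(j,m)$ near $(1,0)$. There the pairs $c_\pm(j)$ and $c_\pm(1-j)$ are both bases, and $R_m$ and $R_{m+1}$ are regular. The only singularity is the simple pole of $R_{m-1}=\Gamma(j+m-1)/\Gamma(m-j)$ at
\beq\label{pole}
j+m=1\,.
\eeq
Away from $m=\pm(j-1)$ the matrix is finite and invertible. It preserves physical and null states, so it is then also invertible on the five physical polarizations.

The residue has rank one. Expand a source as $x_+c_++x_-c_-$. Then $x_+=\frac12(\ve_t+\ve_\phi)$ on a supersymmetric side, while on a bosonic side
\beq
x_+=\frac1{2(k+2-2j)}\Big[\ve_t+\frac{k+2-2j-2m}{\sqrt{k(k+2)}}\,\ve_\phi\Big].
\eeq
At the pole both cases give $x_+\propto\ve_t+(\ell/\ell_L)\ve_\phi$, and both give $c_+(1-j)\propto(\ell_L,\ell)$. Using (\ref{source}) and (\ref{current}), the residue maps
\beq\label{V}
\ve\ \mapsto\ \cJ_L\propto(\cV_L\cdot\ve)\,\cV_L\,,\qquad \cV_L^\mu=u_L^\mu-\frac{iD_L}{j}\,p^\mu\,,\qquad D_L=\frac{\ell^2}{2\ell_L}\,.
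\eeq
Note that this map is symmetric, as Onsager reciprocity requires.

A residue is a normalizable ingoing solution with no source. At a generic point of the curve (\ref{pole}) the other factor $M_R$ is invertible, so it can produce any conserved $\cJ_R$. We obtain five left modes, and in the same way five right modes,
\beq\label{modes}
\delta\cT^{\mu\nu}=\cV_L^\mu\,\cJ_R^\nu\,,\qquad\qquad \delta\cT^{\mu\nu}=\cJ_L^\mu\,\cV_R^\nu\,.
\eeq
Ten is the number that hydrodynamics requires, since the eleven densities $T^{0\mu}$ and $J^{0i}$ obey one constraint, $\partial_iJ^{0i}=0$.

\subsection{Dispersion relations and stability}

Substituting $j=1-m$ in (\ref{shell}), the left modes satisfy
\beq\label{disp}
i\omega_L-\frac{\ell_L^2-\ell^2}{2\ell_L}\,\omega_L^2=D_LK_L^2\,,
\eeq
and the right modes satisfy the same equation with $L\to R$. This is exact in the momentum. On a supersymmetric side it is the diffusion equation in the rest frame of $u_L$ or $u_R$.

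In type II theory, with $v^2=1-T^2/T_H^2$ and transverse momentum $\vec q$, the expansion in the rest frame of the fluid is
\beq\label{waves}
\omega=\pm v\,p_y-i\pi\alpha'N_5T\Big(q^2+\frac{T^2}{T_H^2}\,p_y^2\Big)+O(p^3)\,.
\eeq
At $p_y=0$ this is the diffusive pole of \cite{PS}. At $\vec q=0$ it describes damped waves on the strings, which become the undamped chiral excitations of the $CFT_2$ as $T/T_H\to0$. At $T_H$ the two quadrics coincide, giving the double pole of \cite{ParSta}.

The boosted diffusion equation is known to have growing solutions, so we should check that (\ref{disp}) does not produce any. Stability in all frames means that no mode has ${\rm Im}\,p^\mu$ inside the future light cone \cite{HSSW,Gavassino}. Suppose that a left mode did. Then $|{\rm Im}\,K_L|<{\rm Im}\,\omega_L$ and $m_1\equiv{\rm Re}\,m=\frac12\ell_L\,{\rm Im}\,\omega_L>0$. With $b=\ell^2/\ell_L^2\le1$, Eq.~(\ref{disp}) is
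\beq
\tfrac14\ell^2K_L^2=(1-b)\,m^2-m\,.
\eeq
The real part of the left side exceeds $-b\,m_1^2$. The real part of the right side is at most $(1-b)m_1^2-m_1$. Hence $m_1^2>m_1$, so $m_1>1$ and ${\rm Re}\,j=1-m_1<0$. Every such root therefore lies off the physical sheet. The same argument applies to the right modes.

\subsection{The constitutive relation}

Away from equilibrium we define $E$, $u_L$ and $u_R$ by
\beq\label{frame}
\cT^{\mu\nu}=E\,(u_L^\mu u_R^\nu+\Pi^{\mu\nu})\,,\qquad u_{L\mu}\Pi^{\mu\nu}=\Pi^{\mu\nu}u_{R\nu}=0\,.
\eeq
At first order $\Pi$ is linear in gradients, with coefficients that depend on the local state. It is therefore enough to linearize about each equilibrium state. We take $u_L\neq u_R$, and obtain the isotropic state as a limit. With $e=\delta E/E$, $A=\delta u_L$ and $B=\delta u_R$,
\beq\label{lin}
\delta\cT^{\mu\nu}/E=e\,u_L^\mu u_R^\nu+A^\mu u_R^\nu+u_L^\mu B^\nu+\Pi^{\mu\nu}\,.
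\eeq

On a left mode $\omega_L$ and $j-1$ are $O(p^2)$, so $\cV_L=u_L-iD_LK_L+O(p^2)$. For generic directions $\omega_R$ is of order $p$, so $M_R$ is indeed invertible. Write $\cJ_R=E(e\,u_R+B)$. Then $B$ is an arbitrary vector orthogonal to $u_R$, and conservation fixes $e=p\cdot B/\omega_R$. Comparing (\ref{modes}) with (\ref{lin}), we find to first order
\beq
A^\mu=-iD_LK_L^\mu\,e\,,\qquad \Pi^{\mu\nu}=-iD_LK_L^\mu B^\nu\,.
\eeq
On a right mode, similarly, $B=O(p)$ and $\Pi^{\mu\nu}=-iD_RA^\mu K_R^\nu$. Both families therefore obey
\beq\label{Pi}
\Pi^{\mu\nu}=-D_L\,P_L^{\mu\alpha}\partial_\alpha B^\nu-D_R\,P_R^{\nu\beta}\partial_\beta A^\mu+O(\partial^2)\,,
\eeq
which is the linearization of (\ref{main}).

No other first-order relation fits the modes. To see this, use the ideal equations
\beq\label{euler}
u_L\cdot\partial B=u_R\cdot\partial A=0\,,\qquad u_L\cdot\partial e=-\partial\cdot A\,,\qquad u_R\cdot\partial e=-\partial\cdot B
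\eeq
to bring the difference of two candidates to the form
\beq
\Delta\Pi={\cal A}^a\partial_ae+{\cal B}^{\alpha\beta}\partial_\alpha B_\beta+{\cal C}^{\alpha\beta}\partial_\beta A_\alpha\,.
\eeq
Here $a$ runs over the four directions orthogonal to both velocities, $\alpha$ is orthogonal to $u_L$, $\beta$ is orthogonal to $u_R$, and the two indices of $\Pi$ are suppressed. Vanishing on the left modes requires
\beq
({\cal A}\cdot p)(p\cdot B)+\omega_R\,{\cal B}^{\alpha\beta}p_\alpha B_\beta=0
\eeq
for generic $p\perp u_L$ and all $B\perp u_R$. This is a polynomial identity, so it also holds for $p$ orthogonal to both velocities, where $\omega_R=0$. Taking $B=p$ there gives ${\cal A}=0$, and then ${\cal B}=0$. The right modes give ${\cal C}=0$. This establishes (\ref{main}).

\subsection{Viscosities and resistivities}\label{sec:visc}

We identify the transport coefficients from the entropy production, which does not depend on the choice (\ref{frame}). The entropy current (\ref{entropy}) can be written as $S^\mu=-\pi\ell_Lu_{L\alpha}\cT^{\alpha\mu}-\pi\ell_Ru_{R\beta}\cT^{\mu\beta}$. The conservation laws then give $\partial\cdot S=-E\,\Pi^{\alpha\beta}\cX_{\alpha\beta}$, where
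\beq
\cX_{\alpha\beta}=\pi\big(\ell_L\partial_\beta u_{L\alpha}+\ell_R\partial_\alpha u_{R\beta}\big)=\partial_{(\alpha}\beta_{\beta)}-\partial_{[\alpha}\lambda_{\beta]}\,.
\eeq
Because $D_L/D_R=\ell_R/\ell_L$, the gradient term in (\ref{main}) is proportional to the projection of $\cX$. This is a check on the calculation, since $D_{L,R}$ came from the poles and $\cX$ from the thermodynamics. The entropy production is a sum of squares,
\beq\label{prod}
T\,\partial\cdot S=2\eta\,T^2\,P_L^{\alpha\alpha'}P_R^{\beta\beta'}\cX_{\alpha\beta}\cX_{\alpha'\beta'}\,,\qquad
\eta\equiv\frac{E\,\ell^2}{4\pi T\,\ell_L\ell_R}\,.
\eeq

By the ideal equations, $u_L^\alpha\cX_{\alpha\beta}=\cX_{\alpha\beta}u_R^\beta=0$ at this order. In the local rest frame this eliminates the time components of $\cX$. Each left index $y$ is then weighted by $1-(u_L^y/u_L^0)^2=Z_L$, and each right index $y$ by $Z_R$:
\beq\label{prod2}
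T\,\partial\cdot S=2\eta\,T^2\Big[\cX_{ab}^2+Z_L\,\cX_{ya}^2+Z_R\,\cX_{ay}^2+Z_LZ_R\,\cX_{yy}^2\Big].
\eeq
The spatial components are $T\cX_{ij}=\partial_{(i}u_{j)}-\frac12F_{ij}$, where $F_{ij}=T(\partial_i\lambda_j-\partial_j\lambda_i)$. Let $\sigma_{ab}$ be the traceless part of $\partial_{(a}u_{b)}$ on $R^4$, and set
\beq
\sigma_a=\partial_yu_a+\partial_au_y\,,\qquad \theta_\perp=\partial_au_a\,,\qquad \theta_\parallel=\partial_yu_y\,.
\eeq
The transport coefficients are defined by
\begin{align}
T\,\partial\cdot S={}&2\eta_\perp\sigma_{ab}^2+\eta_\parallel\sigma_a^2+\zeta_\perp\theta_\perp^2+2\zeta_\times\theta_\perp\theta_\parallel+\zeta_\parallel\theta_\parallel^2\nonumber\\
&+\tfrac12r_\parallel F_{ab}^2+r_\perp F_{ya}^2+2\chi\,\sigma_aF_{ya}\,.
\end{align}
The first seven are those of \cite{GHI}, with four transverse directions. (If the string current is normalized without the tension, multiply the resistivities by $(2\pi\alpha')^2$.) The eighth, $\chi$, is allowed when reversing the strings is not a symmetry, as in heterotic theory. Comparison with (\ref{prod2}) gives
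\beq\label{all}
\begin{gathered}
\eta_\perp=r_\parallel=\eta\,,\qquad \eta_\parallel=r_\perp=\tfrac12(Z_L+Z_R)\,\eta\,,\qquad \chi=\tfrac12(Z_R-Z_L)\,\eta\,,\\
\zeta_\perp=\tfrac12\eta\,,\qquad \zeta_\times=0\,,\qquad \zeta_\parallel=2Z_LZ_R\,\eta\,.
\end{gathered}
\eeq
Finally, dividing $\eta$ by the entropy density (\ref{s}),
\beq\label{ratio}
\frac\eta s=\frac1{4\pi}\,\frac{2\ell^2}{\ell_L^2+\ell_R^2-x\,(\ell_L^2-\ell_R^2)}\,.
\eeq

\subsubsection{Type II}

Here $x=0$ and $Z_L=Z_R=T^2/T_H^2$, and (\ref{all}) becomes (\ref{typeII}). In terms of the string density,
\beq
\eta_\perp=\frac{\rho N_5T}{2\sqrt{1-T^2/T_H^2}}\,,\qquad \frac{\eta_\parallel}{s}=\pi\alpha'N_5T^2\,.
\eeq
For $T\ll T_H$ these are the viscosities of \cite{PS}. At $T=T_H$ the fluid is isotropic, with bulk viscosity $\zeta=(16\zeta_\perp+8\zeta_\times+\zeta_\parallel)/25=s/10\pi$, in agreement with \cite{ParSta}. At any temperature $\eta_\parallel/\eta_\perp$ equals the horizon value of $g_{yy}$ in (\ref{metric}), as in the supergravity example of \cite{RS}.

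\subsubsection{Heterotic}

Now $x=2\pi^2\alpha'T^2$, Eq.~(\ref{ratio}) becomes (\ref{het}), and the factors in (\ref{all}) are
\beq
Z_L=\frac{2(k+2)\,x}{(1+x)^2}\,,\qquad Z_R=\frac{2k\,x}{(1-x)^2}\,.
\eeq
As $T$ rises from $0$ to $T_H$, $x$ rises from $0$ to $k+1-\sqrt{k(k+2)}$. So $\eta_\perp/s$ increases monotonically over the range
\beq\label{range}
\frac k{k+1}<\frac{4\pi\eta_\perp}s\le\sqrt{\frac k{k+2}}\,.
\eeq
At the upper end the fluid is isotropic, so the departure from $1/4\pi$ is not an effect of anisotropy. For $k=2$ the range is from $2/3$ to $1/\sqrt2$. At low temperature $\eta_\parallel/s\to\pi\alpha'kT^2$, as in type II theory.

\subsubsection{Two checks of the heterotic result}

The isotropic value can be obtained from the positions of the poles alone, without their residues or the dictionary (\ref{dict}) for the perturbed currents. Consider small densities $g=T^{0a}$ and $w=J^{0a}$, orthogonal to the wavevector, at energy density $\epsilon=Ts$. From (\ref{ideal}) and (\ref{entropy}),
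\beq
S^0=\pi\ell_L\sqrt{\epsilon^2-(g+w)^2}+\pi\ell_R\sqrt{\epsilon^2-(g-w)^2}\,.
\eeq
The forces conjugate to $g$ and $w$ are thus $(g+\delta w)/\epsilon$ and $(w+\delta g)/\epsilon$, with $\delta=(\ell_L-\ell_R)/(\ell_L+\ell_R)$. The fluxes $T^{ab}$ and $J^{ab}$ lie in different representations of the rotation group, so they have no mixed Kubo coefficient. The diffusion matrix is therefore
\beq
\frac1\epsilon\begin{pmatrix}\eta&0\\0&r\end{pmatrix}\begin{pmatrix}1&\delta\\ \delta&1\end{pmatrix}.
\eeq
Its eigenvalues must be $D_L$ and $D_R$. Since $\delta=(D_R-D_L)/(D_R+D_L)$, the trace and determinant give
\beq
\eta+r=\epsilon\,(D_L+D_R)\,,\qquad \eta\,r=\frac{\epsilon^2D_LD_R}{1-\delta^2}=\frac{\epsilon^2}{4}(D_L+D_R)^2\,.
\eeq
These force $\eta=r=\frac12\epsilon(D_L+D_R)$. Hence $\eta/s=\ell^2/4\pi\ell_L\ell_R$, which is the upper end of (\ref{range}).

The second check does not use the worldsheet. In Appendix \ref{app:eff} we compute $\eta$ and the Wald entropy from the four-derivative heterotic action. We find $4\pi\eta/s=1-1/k+O(1/k^2)$, which matches the expansion of $\sqrt{k/(k+2)}$.

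\section{Discussion}

We have found the following, exactly in $\alpha'$ and at all temperatures.

\noindent 1) The NS5/F1 system obeys the constitutive relation (\ref{main}). Its dissipation is isotropic for left-movers in the frame $u_L$ and for right-movers in the frame $u_R$.

\noindent 2) The suppression of $\eta_\parallel$ found in \cite{PS} is kinematic. Cooling at fixed string density boosts the two frames apart, and each tensor index along the strings costs a factor $Z_L$ or $Z_R$. One such index gives $\eta_\parallel/s\propto T^2$, and two give $\zeta_\parallel/s\propto T^4$.

\noindent 3) The type II coefficients are uncorrected because the level in the mass-shell condition equals the level of the gauged currents. On a bosonic side these levels differ by two, which produces the heterotic result (\ref{het}).

\noindent 4) The hydrodynamic modes obey (\ref{disp}) to all orders in momentum, and they are stable in every frame.

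These statements have definite limits. Little string theory is not a local field theory, so (\ref{het}) does not decide whether a viscosity bound holds in planar four-dimensional plasmas \cite{Buchel}. The stability argument concerns the hydrodynamic modes, and does not remove the nonlocal singularities of $N(j)$. Also, the transverse pressure vanishes at tree level, so the equation of state is marginal and string loops will matter at sufficiently long distances. It would be interesting to see how they modify the degenerate spectrum (\ref{waves}).

\appendix
\section{Reflection of the massless states}\label{app:refl}

Here we derive (\ref{M}) and (\ref{c}). We act on both sides of (\ref{refl}) with the chiral algebra of the coset, which is represented by free fields at large $\phi$. We display one chirality and suppress the common factor $N(j)R_{\bar m}$. Thus
\beq
\Phi_{j,m}\to V_{j,m}+R_mV_{1-j,m}\,,\qquad V_{j,m}=e^{2(j-1)\phi/\ell+2mt/\ell_L}\,.
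\eeq
The oscillators of the five free directions are not part of the coset, so they reflect with $R_m$. We will use
\beq\label{rec}
\big(m\pm(j-1)\big)R_{m\mp1}=(m\mp j)\,R_m\,,
\eeq
which follows from $\Gamma(z+1)=z\Gamma(z)$.

\subsection{Supersymmetric side}

The coset has two supercurrents, whose sum is the worldsheet supercurrent. As in \cite{ParSta}, they act on exponentials by
\beq
G^\pm_{-1/2}V_{j,m}\propto\big(m\pm(j-1)\big)(\psi^t\pm\psi^\phi)\,V_{j,m}\,,
\eeq
with a constant independent of $j$. On $V_{1-j,m}$ the prefactor is $m\mp j$ instead. Applying $G^\pm_{-1/2}$ to $\Phi_{j,m}$, dividing by $m\pm(j-1)$ and using (\ref{rec}), we obtain an exact operator that behaves as
\beq
(\psi^t\pm\psi^\phi)\big(V_{j,m}+R_{m\mp1}V_{1-j,m}\big).
\eeq
This is (\ref{M}) with $c_\pm=(1,\pm1)$.

\subsection{Bosonic side}

Here $\ell_L^2=(k+2)\alpha'$. The chiral fields obey $\phi(z)\phi(0)\sim-\frac{\alpha'}2\ln z$ and $t(z)t(0)\sim\frac{\alpha'}2\ln z$. The parafermions, which are the coset parts of the $SL(2,R)$ currents $J^\pm$, are \cite{BK}
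\beq
\Psi^\pm=\frac1{\alpha'}\big(\ell_L\partial t\pm\ell\,\partial\phi\big)\,e^{\pm2t/\ell_L}\,.
\eeq
Wick contraction gives
\begin{align}
\Psi^\pm(z)\,V_{j,m\mp1}(0)=z^{\frac{2(\pm m-1)}{k+2}}\Big[&\frac{m\mp j}{z}+\frac{\ell_L\partial t\pm\ell\,\partial\phi}{\alpha'}\nonumber\\
&\pm\frac{2(m\mp j)}{\ell_L}\,\partial t+O(z)\Big]V_{j,m}(0)\,.
\end{align}
The $1/z$ term, applied to both branches of $\Phi_{j,m\mp1}$, reproduces (\ref{rec}). The $z^0$ term is
\beq
\frac1{\ell_L}\Big[(k+2-2j\pm2m)\,\partial t\pm\sqrt{k(k+2)}\,\partial\phi\Big]V_{j,m}\,.
\eeq
On the normalizable branch of $\Phi_{j,m\mp1}$ we get the same expression with $j\to1-j$, multiplied by $R_{m\mp1}$. This is (\ref{M}) with the second line of (\ref{c}).

As a check, consider $L_{-1}V_{j,m}$. Its polarization is
\beq
\Big(\frac{2m}{\ell_L},\,\frac{2(j-1)}{\ell}\Big)=\frac1{k\ell_L}\sum_\pm\big(m\pm(j-1)\big)\,c_\pm(j)\,.
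\eeq
By (\ref{rec}), the matrix (\ref{M}) maps this to $R_mL_{-1}V_{1-j,m}$, as conformal invariance requires.

\section{The leading correction from the effective action}\label{app:eff}

To first order in $\alpha'$ the heterotic action is \cite{MT}
\beq
\frac1{16\pi G}\int\sqrt{-g}\,e^{-2\Phi}\Big[R+4(\partial\Phi)^2+\frac{\alpha'}8R_{MNPQ}R^{MNPQ}+\dots\Big],
\eeq
where the omitted terms contain the three-form or the gauge fields. The neutral background is the product of a two-dimensional black hole, $R^5$ and $S^3$. Its flux lies on $S^3$, so the omitted terms enter neither the shear action nor the Wald integrand.

Perturb two flat directions to $e^{2h}dx_1^2+e^{-2h}dx_2^2$, with $h$ a function of the black hole coordinates $\sigma^i$. To quadratic order the bracket changes by $-2(\partial h)^2+\alpha'(\nabla_i\nabla_jh)^2$. Integration by parts gives
\beq
\int e^{-2\Phi}(\nabla_i\nabla_jh)^2=\int e^{-2\Phi}\Big[(\nabla^2h-2\nabla\Phi\cdot\nabla h)^2-(R^{ij}+2\nabla^i\nabla^j\Phi)\,\partial_ih\,\partial_jh\Big].
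\eeq
The first term is the square of the leading equation for $h$, and is removed by a field redefinition. The second vanishes by the leading background equation. So $h$ is minimally coupled at this order, and the standard argument \cite{KSS} gives $\eta={\cal A}_h/16\pi G$. Here ${\cal A}_h$ is the horizon area density of the corrected background, weighted by $e^{-2\Phi}$.

In two dimensions the Riemann tensor squares to $R_{(2)}^2$, and at the horizon $R_{(2)}=4/k\alpha'$ at leading order. The Wald entropy density \cite{Wald} is then
\beq
s=\frac{{\cal A}_h}{4G}\Big(1+\frac{\alpha'}4R_{(2)}\Big)=\frac{{\cal A}_h}{4G}\Big(1+\frac1k\Big),
\eeq
so that $4\pi\eta/s=1-1/k+O(1/k^2)$.

\begin{thebibliography}{99}\small
\bibitem{KSS} P.~Kovtun, D.~T.~Son and A.~O.~Starinets, ``Viscosity in strongly interacting quantum field theories from black hole physics,'' hep-th/0405231.
\bibitem{KP} Y.~Kats and P.~Petrov, ``Effect of curvature squared corrections in AdS on the viscosity of the dual gauge theory,'' arXiv:0712.0743.
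\bibitem{BMS} A.~Buchel, R.~C.~Myers and A.~Sinha, ``Beyond $\eta/s=1/4\pi$,'' arXiv:0812.2521.
\bibitem{Buchel} A.~Buchel, ``KSS bound lives another day,'' arXiv:2612.27720.
\bibitem{Brigante} M.~Brigante, H.~Liu, R.~C.~Myers, S.~Shenker and S.~Yaida, ``Viscosity bound violation in higher derivative gravity,'' arXiv:0712.0805.
\bibitem{ParSta} A.~Parnachev and A.~Starinets, ``The silence of the little strings,'' hep-th/0506144.
\bibitem{PS} J.~Polchinski and E.~Silverstein, ``Large-density field theory, viscosity, and `$2k_F$' singularities from string duals,'' arXiv:1203.1015.
\bibitem{RS} A.~Rebhan and D.~Steineder, ``Violation of the holographic viscosity bound in a strongly coupled anisotropic plasma,'' arXiv:1110.6825.
\bibitem{GP} M.~Goykhman and A.~Parnachev, ``Stringy holography at finite density,'' arXiv:1304.4496.
\bibitem{CG} S.~Chakraborty and M.~Goykhman, ``Solvable time-like cosets and holography beyond AdS,'' arXiv:2204.03024.
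\bibitem{GHI} S.~Grozdanov, D.~M.~Hofman and N.~Iqbal, ``Generalized global symmetries and dissipative magnetohydrodynamics,'' arXiv:1610.07392.
\bibitem{HK} J.~Hernandez and P.~Kovtun, ``Relativistic magnetohydrodynamics,'' arXiv:1703.08757.
\bibitem{AGJP} J.~Armas, J.~Gath, A.~Jain and A.~V.~Pedersen, ``Dissipative hydrodynamics with higher-form symmetry,'' arXiv:1803.00991.
\bibitem{SV} D.~Schubring and V.~Vanchurin, ``Fluid mechanics of strings,'' arXiv:1305.6961; ``String fluid in local equilibrium,'' arXiv:1406.1226.
\bibitem{MM} E.~J.~Martinec and S.~Massai, ``String theory of supertubes,'' arXiv:1705.10844.
\bibitem{GIK} A.~Giveon, N.~Itzhaki and D.~Kutasov, ``$T\bar T$ and LST,'' arXiv:1701.05576.
\bibitem{HH} J.~H.~Horne and G.~T.~Horowitz, ``Exact black string solutions in three dimensions,'' hep-th/9108001.
\bibitem{GRS} A.~Giveon, E.~Rabinovici and A.~Sever, ``Beyond the singularity of the 2-D charged black hole,'' hep-th/0305140.
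\bibitem{Johnson} C.~V.~Johnson, ``Exact models of extremal dyonic 4-D black hole solutions of heterotic string theory,'' hep-th/9403192.
\bibitem{Teschner} J.~Teschner, ``On structure constants and fusion rules in the $SL(2,C)/SU(2)$ WZNW model,'' hep-th/9712256.
\bibitem{MO} J.~Maldacena and H.~Ooguri, ``Strings in $AdS_3$ and the $SL(2,R)$ WZW model. Part 3: Correlation functions,'' hep-th/0111180.
\bibitem{AGK} O.~Aharony, A.~Giveon and D.~Kutasov, ``LSZ in LST,'' hep-th/0404016.
\bibitem{GK} A.~Giveon and D.~Kutasov, ``The charged black hole/string transition,'' hep-th/0510211.
\bibitem{GG} A.~Giveon and D.~Gorbonos, ``On black fundamental strings,'' hep-th/0606156.
\bibitem{CMW} Y.~Chen, J.~Maldacena and E.~Witten, ``On the black hole/string transition,'' arXiv:2109.08563.
\bibitem{HSSW} M.~P.~Heller, A.~Serantes, M.~Spali\'nski and B.~Withers, ``Rigorous bounds on transport from causality,'' arXiv:2212.07434.
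\bibitem{Gavassino} L.~Gavassino, ``Bounds on transport from hydrodynamic stability,'' arXiv:2301.06651.
\bibitem{BK} M.~Bershadsky and D.~Kutasov, ``Comment on gauged WZW theory,'' Phys.\ Lett.\ B {\bf 266} (1991) 345.
\bibitem{MT} R.~R.~Metsaev and A.~A.~Tseytlin, Nucl.\ Phys.\ B {\bf 293} (1987) 385.
\bibitem{Wald} R.~M.~Wald, ``Black hole entropy is Noether charge,'' gr-qc/9307038.
\end{thebibliography}

\end{document}
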